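\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algo2e,ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}[1]{#1^{\mathsf{T}}}
\newcommand{\opnorm}[1]{\|#1\|_2}
\newcommand{\frnorm}[1]{\|#1\|_{\mathsf{F}}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\Stack}{Stack}

\title{Fast Subspace Embeddings from a Few CountSketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

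\begin{document}
\maketitle

\begin{abstract}
Chepurko, Clarkson, Kacham, and Woodruff (SODA, 2022) constructed an oblivious embedding for $k$-dimensional subspaces that has $k\poly(\log\log k)$ rows and distortion $\exp(\poly(\log\log k))$, and that can be applied in input-sparsity time plus a nearly quadratic term. We give a short proof of their theorem, with only $O(k)$ rows. The classical second moment calculation shows that a CountSketch with $m$ rows contracts only $O(d^2/m)$ directions of a $d$-dimensional subspace. If we stack independent CountSketches, and ask each to handle only what its predecessors left over, then the dimension of the leftover subspace falls doubly exponentially, and $O(\log\log k)$ blocks suffice. The proof needs no flattening transform, net argument, Gaussian comparison, or earlier embedding theorem. Its one external ingredient is the matrix Bernstein inequality, which supplies a crude upper bound on the norm of a block.
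\end{abstract}

\section{Introduction}
Many algorithms for a tall $n\times k$ matrix $A$ begin by computing a sketch $\bS A$ and then factoring it. Sparse sketches analyzed with the matrix Chernoff inequality have $\Omega(k\log k)$ rows, and the extra logarithm carries over to the cost of the factorization. The main theorem of Chepurko, Clarkson, Kacham, and Woodruff~\cite{CCKW22} avoids it: there is an oblivious sketch with $k\poly(\log\log k)$ rows and distortion $\exp(\poly(\log\log k))$ that can be applied in time $O(\gamma^{-1}\nnz(A)+k^{2+\gamma+o(1)})$, for any constant $\gamma>0$.

We show that this theorem follows from the second moment analysis of CountSketch, applied repeatedly to a shrinking subspace. The argument gives the following slightly stronger statement.

\begin{theorem}[Fast Subspace Embedding, informal Theorem~\ref{thm:main}]\label{thm:intro}
For all $n$, $k$, and $0<\gamma\le 1$, there is a random matrix $\bS$ with $O(k)$ rows such that every fixed $A\in\R^{n\times k}$ satisfies, with probability at least $99/100$,
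\[
\opnorm{Ax}\le\opnorm{\bS Ax}\le\exp\big(O((\log\log k)^2)\big)\opnorm{Ax}\qquad\text{for all }x\in\R^k.
\]
Computing $\bS A$ takes $O(\log(2/\gamma)\nnz(A)+k^{2+\gamma}\log\log k)$ time in the worst case.
\end{theorem}

Each parameter is at least as good as in \cite{CCKW22}. The number of rows is linear, and the factor $1/\gamma$ in front of $\nnz(A)$ becomes $\log(2/\gamma)$. We also obtain the bound on $\E\frnorm{\bS M}^2$ that appears in the formal version of their theorem.

Embeddings with $O(k)$ rows and smaller distortion have been found since \cite{CCKW22}, and we do not match their distortion. Our contribution is the simplicity of the proof. The table lists the main routes to the theorem and what each relies on. All the earlier routes also use an \textsf{OSNAP} embedding~\cite{NN13,Cohen16} as a first stage to reach the stated running time.

\begin{center}
\small
\begin{tabular}{l l l p{6.1cm}}\hline
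Source & Rows & Distortion & Tools\\ \hline
\cite{CCKW22} & $k\poly(\log\log k)$ & $\exp(\poly(\log\log k))$ & Extractor-based $\ell_2\to\ell_1$ embedding, applied recursively; a net argument\\
\cite{CSWZ23} & $O(k)$ & $\poly(\log k)$ & Uniform flattening by Hadamard transforms; a net argument\\
\cite{CDDR24} & $O(k)$ & $O(1)$ & Universality for sums of random matrices\\
\cite{Heidary26} & $O(k)$ & $O(1)$ & Moments of order $\log k$, via a coupling and an operator model\\
Here & $O(k)$ & $\exp(O((\log\log k)^2))$ & A second moment; matrix Bernstein\\ \hline
\end{tabular}
\end{center}

\section{Related Work}

\paragraph{Embeddings with Few Rows.}
The construction of \cite{CCKW22} spreads out every vector using a map of Indyk~\cite{Indyk07}, so that a sparse sign matrix can be analyzed on a net. Cherapanamjeri, Silwal, Woodruff, and Zhou~\cite{CSWZ23} instead use a flattening theorem for stacked Hadamard transforms~\cite{CN22}. Their oblivious embedding has polylogarithmic distortion, which they reduce to a constant by reweighting rows with a semidefinite program. Chenakkod, Derezi\'nski, Dong, and Rudelson~\cite{CDDR24} obtained constant distortion with $O(k)$ rows and polylogarithmic column sparsity from the universality theory of \cite{BvH24}; see also \cite{CDD26,Tikhomirov26}. Heidary~\cite{Heidary26} proved the conjecture of Nelson and Nguyen~\cite{NN13}, which gives column sparsity $O(\log k)$.

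One can also bound the smallest singular value alone and add a separate norm estimate, as we do. Tropp~\cite{Tropp25,Tropp26} bounds it by comparison with a Gaussian matrix, using Stahl's theorem in \cite{Tropp25}. Beretta, Bombari, Glasgow, Meyer, Shin, and Woodruff~\cite{BBGMSW26} show that $O(\sqrt{\log k})$ stacked CountSketches make it a constant, using a net for flat vectors, a minimax argument, and an analysis of isolated coordinates.

\paragraph{Sources of the Ideas.}
CountSketch is due to \cite{CCF02}, and Clarkson and Woodruff~\cite{CW13} showed that it is a subspace embedding. The second moment proof of that fact is from \cite{MM13,NN13}. Stacking CountSketches is the block construction of Kane and Nelson~\cite{KN14}, and composing a very sparse sketch with a denser one is standard.

The idea of using fresh randomness on what an earlier step missed has three close precedents. The basis selection algorithm of \cite{CSWZ23} uses approximate matrix multiplication to capture most of the rank, and then recurses on the rest. That procedure is adaptive and tracks only rank. The proof in \cite{BBGMSW26} splits a stack into two halves, and the second half treats a set of coordinates on which the failures of the first concentrate. Finally, multilevel hashing, due to Broder and Karlin~\cite{BK90}, passes colliding keys through $O(\log\log k)$ tables of geometrically decreasing sizes. Our argument can be read as a version of multilevel hashing in which contracted singular directions take the place of colliding keys. We have not seen it used for subspace embeddings before.

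\section{Preliminaries}

\paragraph{Computational Model}
As in \cite{CCKW22}, a real arithmetic operation has unit cost, and the input has no zero rows, so $\nnz(A)\ge n$. Drawing a random sign or index also has unit cost.

\medskip
We write $\opnorm{\cdot}$ for the Euclidean and spectral norms, $\frnorm{\cdot}$ for the Frobenius norm, and $\nnz(A)$ for the number of nonzero entries of $A$. Logarithms are to base $2$, and random matrices are set in bold. We assume $k\ge4$, which can be arranged by appending zero columns to $A$. All implied constants are absolute.

\begin{theorem}[Matrix Bernstein, Theorem~1.6 of \cite{Tropp12}]\label{thm:bernstein}
Let $\bZ_1,\dots,\bZ_n$ be independent random $m\times d$ matrices with $\E\bZ_j=0$ and $\opnorm{\bZ_j}\le1$. Let $v$ be the larger of $\opnorm{\sum_j\E\bZ_j\T{\bZ_j}}$ and $\opnorm{\sum_j\E\T{\bZ_j}\bZ_j}$. Then for all $t>0$,
\[
\Pr\Big[\Big\|\sum_j\bZ_j\Big\|_2\ge t\Big]\le(m+d)\exp\Big(-\frac{t^2}{2v+2t/3}\Big).
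\]
\end{theorem}

\begin{definition}[CountSketch]
An $m\times n$ \emph{CountSketch} $\bC$ has $j$-th column $\sigma_je_{h(j)}$, where the signs $\sigma_j\in\{\pm1\}$ and the indices $h(j)\in\{1,\dots,m\}$ are uniform and mutually independent. In particular, $\E\T{\bC}\bC=I_n$.
\end{definition}

\begin{lemma}[Standard properties of CountSketch]\label{lem:cs}
Let $\bC$ be an $m\times n$ CountSketch, and let $U\in\R^{n\times d}$ have orthonormal columns. Then
\begin{enumerate}
\item[(a)] $\E\frnorm{\T{U}\T{\bC}\bC U-I_d}^2\le2d^2/m$;
\item[(b)] $\Pr[\opnorm{\bC U}\ge t]\le(m+d)\exp\big(-t^2/(2\max(1,d/m)+2t/3)\big)$ for all $t>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\T{u_1},\dots,\T{u_n}$ be the rows of $U$. Then $\sum_ju_j\T{u_j}=I_d$, $\sum_j\opnorm{u_j}^2=d$, and $\opnorm{u_j}\le1$. For (a), write
\[
\T{U}\T{\bC}\bC U-I_d=\sum_{j<l}\sigma_j\sigma_l\,\mathbf{1}[h(j)=h(l)]\,(u_j\T{u_l}+u_l\T{u_j}).
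\]
The products $\sigma_j\sigma_l$, $j<l$, are orthonormal random variables and are independent of $h$. So the expected squared Frobenius norm is
\[
\frac1m\sum_{j<l}\frnorm{u_j\T{u_l}+u_l\T{u_j}}^2\le\frac4m\sum_{j<l}\opnorm{u_j}^2\opnorm{u_l}^2\le\frac{2d^2}{m}.
\]
For (b), apply Theorem~\ref{thm:bernstein} to $\bZ_j=\sigma_je_{h(j)}\T{u_j}$. These matrices sum to $\bC U$, and they satisfy $\sum_j\E\bZ_j\T{\bZ_j}=(d/m)I_m$ and $\sum_j\E\T{\bZ_j}\bZ_j=I_d$.
\end{proof}

\section{Technical Overview}
Lemma~\ref{lem:cs}(a) is usually applied with $m\gg d^2$, where it shows that every singular value of $\bC U$ is close to $1$. For smaller $m$, it still shows that only $O(d^2/m)$ singular values fall below $1/2$.

Ignoring constants, a CountSketch with $Bk$ rows therefore handles all of a $k$-dimensional subspace except for a part of dimension $k/B$. Append an independent CountSketch of the same size, and consider its action on this part only. What remains has dimension $(k/B)^2/(Bk)=k/B^3$. A third block leaves $k/B^7$, and after $L\approx\log\log_Bk$ blocks nothing remains. The leftover subspaces appear only in the analysis, so the sketch is oblivious. The decay is so fast that we can halve the block size at every step, which keeps the total number of rows at $O(Bk)$.

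\paragraph{Cancellation.}
A general vector has one component for each block to handle. Under block $i$, the image of the $i$-th component might be canceled by the images of the earlier components. But every block has norm at most $K=O(\log k)$ on the subspace, so this requires the earlier components to be not much smaller, and then an earlier block detects the vector. We lose a factor $O(K)$ per block, and $(\log k)^{O(\log\log k)}$ in total. The logarithm from matrix concentration thus enters the distortion and never the number of rows.

\paragraph{Running Time.}
We use the same construction twice. With $B=k^\gamma$ it has $O(\log(2/\gamma))$ blocks and reduces $A$ to $O(k^{1+\gamma})$ rows. With $B=2$ it has $O(\log\log k)$ blocks and reduces the result to $O(k)$ rows.

\section{Repairing the contracted directions}

\begin{definition}[Contracted subspace]
Let $C$ be a matrix with $n$ columns, and let $V\subseteq\R^n$ be a subspace. Diagonalize the quadratic form $y\mapsto\opnorm{Cy}^2$ on $V$ in an orthonormal basis $v_1,\dots,v_d$, so that
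\[
\Big\|C\sum_ja_jv_j\Big\|_2^2=\sum_j\lambda_ja_j^2\qquad\text{for all }a\in\R^d.
\]
Define $\Bad(C,V)=\operatorname{span}\{v_j:\lambda_j<1/4\}$. This is a sum of eigenspaces, so it does not depend on the choice of basis.
\end{definition}

If $y=\sum_ja_jv_j\in V$ and $y'$ is its orthogonal projection onto $\Bad(C,V)$, then $\opnorm{y-y'}^2=\sum_{j:\lambda_j\ge1/4}a_j^2\le4\sum_j\lambda_ja_j^2$. That is,
\begin{equation}\label{eq:good}
\opnorm{y-y'}\le2\opnorm{Cy}.
\end{equation}
The first lemma says that a CountSketch contracts few directions.

\begin{lemma}\label{lem:few}
For an $m\times n$ CountSketch $\bC$ and a fixed subspace $V\subseteq\R^n$,
\[
\E\dim\Bad(\bC,V)\le4(\dim V)^2/m.
\]
\end{lemma}
\begin{proof}
Let the columns of $U$ be a fixed orthonormal basis of $V$. The $\lambda_j$ are the eigenvalues of $\T{U}\T{\bC}\bC U$, so $\sum_j(\lambda_j-1)^2=\frnorm{\T{U}\T{\bC}\bC U-I}^2$. Each $\lambda_j<1/4$ contributes more than $1/2$ to this sum. Now apply Lemma~\ref{lem:cs}(a).
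\end{proof}

The second lemma is deterministic and controls the cancellation between components.

\begin{lemma}\label{lem:repair}
Let $V_0\subseteq\R^n$ be a subspace, let $C_1,\dots,C_L$ be matrices with $n$ columns, and put $V_i=\Bad(C_i,V_{i-1})$. Suppose that $V_L=\{0\}$, and that for some $K\ge1$ we have $\opnorm{C_iy}\le K\opnorm{y}$ for all $i$ and all $y\in V_0$. Then every $x\in V_0$ satisfies
\[
\opnorm{x}\le(2K+1)^L\max_i\opnorm{C_ix}.
\]
\end{lemma}
\begin{proof}
Let $\mu=\max_i\opnorm{C_ix}$, let $x_i$ be the orthogonal projection of $x$ onto $V_i$, and let $r_i=\opnorm{x-x_i}$. Thus $r_0=0$ and $r_L=\opnorm{x}$. Since $V_i\subseteq V_{i-1}$, the vector $x_i$ is also the projection of $x_{i-1}$ onto $V_i$. By \eqref{eq:good}, and because $x-x_{i-1}\in V_0$,
\[
\opnorm{x_{i-1}-x_i}\le2\opnorm{C_ix_{i-1}}\le2\opnorm{C_ix}+2\opnorm{C_i(x-x_{i-1})}\le2\mu+2Kr_{i-1}.
\]
Hence $r_i\le(2K+1)r_{i-1}+2\mu$, and so $r_L\le2\mu\sum_{i=0}^{L-1}(2K+1)^i\le(2K+1)^L\mu$.
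\end{proof}

\section{Fast Subspace Embeddings}

For a real parameter $2\le B\le k$, set
\[
L=\lceil\log(1+\log_Bk)\rceil,\qquad K=24\log k,\qquad m_i=\lceil2^{15-i}Bk\rceil\quad(1\le i\le L).
\]
Let $\bC_1,\dots,\bC_L$ be independent CountSketches with the same number of columns, where $\bC_i$ has $m_i$ rows. We write $\Stack(k,B)$ for the distribution of
\[
\bT=(2K+1)^L\begin{bmatrix}\bC_1\\ \vdots\\ \bC_L\end{bmatrix}.
\]
The choice of $L$ ensures that
\begin{equation}\label{eq:L}
B^{2^L-1}\ge k\qquad\text{and}\qquad 2^L\le2(1+\log k)\le4\log k.
\end{equation}
The matrix $\bT$ has $L$ nonzero entries in each column and at most $2^{15}Bk+L=O(Bk)$ rows. We have not optimized the constants.

\begin{algorithm2e}[ht]
\caption{\textsc{StackedEmbedding}}\label{alg:main}
\DontPrintSemicolon
\KwIn{$A\in\R^{n\times k}$, $0<\gamma\le1$}
\KwOut{A sketch $\bS A$ with $O(k)$ rows, where $\bS=\bT_2\bT_1$}
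Draw $\bT_1\sim\Stack(k,\max(2,k^\gamma))$ with $n$ columns\;
Independently draw $\bT_2\sim\Stack(k,2)$ with one column for each row of $\bT_1$\;
\Return{$\bT_2(\bT_1A)$}\;
\end{algorithm2e}

We first analyze a single stack.

\begin{theorem}\label{thm:stack}
Let $\bT\sim\Stack(k,B)$ have $n$ columns, and let $\kappa=\sqrt{L}\,K(2K+1)^L$. For every fixed subspace $V_0\subseteq\R^n$ of dimension at most $k$, with probability at least $1-2^{-8}$,
\[
\opnorm{x}\le\opnorm{\bT x}\le\kappa\opnorm{x}\qquad\text{for all }x\in V_0.
\]
Moreover, $\kappa=\exp(O((\log\log k)^2))$, and $\E\frnorm{\bT M}^2\le\kappa^2\frnorm{M}^2$ for every fixed $M$ with $n$ rows.
\end{theorem}
\begin{proof}
We check the two hypotheses of Lemma~\ref{lem:repair}, with $V_i=\Bad(\bC_i,V_{i-1})$.

\emph{No direction is left over.} Put $D_i=4^{-i}B^{1-2^i}k$. Then $D_0=k$, $D_L<1$ by \eqref{eq:L}, and $D_{i-1}^2/D_i=4^{2-i}Bk$. Condition on any outcome of $\bC_1,\dots,\bC_{i-1}$ for which $\dim V_{i-1}\le D_{i-1}$. This fixes $V_{i-1}$, while $\bC_i$ is still a CountSketch. By Lemma~\ref{lem:few} and Markov's inequality, the conditional probability that $\dim V_i>D_i$ is at most
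\[
\frac{4D_{i-1}^2}{m_iD_i}\le\frac{4\cdot4^{2-i}Bk}{2^{15-i}Bk}=2^{-9-i}.
\]
Summing over the first index at which $\dim V_i>D_i$, we find that $\dim V_L\le D_L<1$, and hence $V_L=\{0\}$, except with probability $2^{-9}$.

\emph{No block is too large.} By \eqref{eq:L}, $\max(1,k/m_i)\le\log k$ for all $i\le L$. Apply Lemma~\ref{lem:cs}(b) to an orthonormal basis of $V_0$, with $t=K$. The probability that some $\bC_i$ has norm greater than $K$ on $V_0$ is at most
\[
\sum_{i=1}^L(m_i+k)\exp\Big(-\frac{(24\log k)^2}{2\log k+16\log k}\Big)\le2^{16}k^2\cdot k^{-32}\le2^{-9}.
\]

Outside these two events, Lemma~\ref{lem:repair} gives, for all $x\in V_0$,
\[
\opnorm{x}\le(2K+1)^L\max_i\opnorm{\bC_ix}\le\opnorm{\bT x}\le(2K+1)^L\sqrt{L}\,K\opnorm{x}.
\]
The estimate for $\kappa$ holds because $L$ and $\log K$ are both $O(\log\log k)$. Finally, $\E\T{\bC_i}\bC_i=I_n$ gives $\E\frnorm{\bT M}^2=L(2K+1)^{2L}\frnorm{M}^2\le\kappa^2\frnorm{M}^2$.
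\end{proof}

Composing two stacks gives the main theorem.

\begin{theorem}[Subspace Embedding]\label{thm:main}
Let $0<\gamma\le1$. The matrix $\bS$ of Algorithm~\ref{alg:main} has $O(k)$ rows, and its distribution depends only on $n$, $k$, and $\gamma$. There is a $\Lambda=\exp(O((\log\log k)^2))$ such that the following statements hold for every fixed $A\in\R^{n\times k}$.
\begin{enumerate}
\item With probability at least $99/100$, $\opnorm{Ax}\le\opnorm{\bS Ax}\le\Lambda\opnorm{Ax}$ for all $x\in\R^k$.
\item The algorithm always runs in time $O(\log(2/\gamma)\nnz(A)+k^{2+\gamma}\log\log k)$.
\item For every fixed matrix $M$ with $n$ rows, $\E\frnorm{\bS M}^2\le\Lambda^2\frnorm{M}^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\kappa_1,\kappa_2$ be the values of $\kappa$ for the two stacks, and put $\Lambda=\kappa_1\kappa_2$. Apply Theorem~\ref{thm:stack} to $\bT_1$ and the column space of $A$. Then condition on $\bT_1$, and apply it to $\bT_2$ and the column space of $\bT_1A$. The total failure probability is at most $2^{-7}<1/100$, which proves the first statement. The same conditioning gives $\E\frnorm{\bT_2\bT_1M}^2\le\kappa_2^2\,\E\frnorm{\bT_1M}^2\le\Lambda^2\frnorm{M}^2$.

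The matrix $\bT_1$ has $O(k^{1+\gamma})$ rows and at most $\lceil\log(1+1/\gamma)\rceil=O(\log(2/\gamma))$ nonzero entries per column. Drawing it and forming $\bT_1A$ therefore takes $O(\log(2/\gamma)\nnz(A)+k^{2+\gamma})$ time. The matrix $\bT_2$ has $O(k)$ rows and $O(\log\log k)$ nonzero entries per column. Since $\bT_1A$ has $O(k^{2+\gamma})$ entries, the second stage takes $O(k^{2+\gamma}\log\log k)$ time.
\end{proof}

Since $\log(2/\gamma)=O(1/\gamma)$ and $\log\log k=k^{o(1)}$, this contains the theorem of \cite{CCKW22}. For a constant $\gamma>1$, run the algorithm with $\gamma=1$.

\section{Applications}
The algorithms of \cite{CCKW22} for leverage score sampling, regression, and finding independent rows use their embedding only through its size, distortion, and running time. Algorithm~\ref{alg:main} can therefore be substituted for it. We record the standard preconditioning step that these algorithms share, where $O(k^\omega)$, with $\omega>2$, is the cost of multiplying two $k\times k$ matrices.

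\begin{corollary}[Preconditioning]
Let $A\in\R^{n\times k}$ have rank $k$, and let $0<\gamma\le1$. In time $O(\log(2/\gamma)\nnz(A)+k^{2+\gamma}\log\log k+k^\omega)$ one can compute $R\in\R^{k\times k}$ such that, with probability at least $99/100$, all singular values of $AR$ lie in $[1/\Lambda,1]$.
\end{corollary}
\begin{proof}
On the event of Theorem~\ref{thm:main}, the $O(k)\times k$ matrix $\bS A$ has rank $k$. A QR decomposition and a triangular inversion give $R$ such that $\bS AR$ has orthonormal columns, in $O(k^\omega)$ time~\cite{DDH07}. Then $\opnorm{ARx}\le\opnorm{\bS ARx}=\opnorm{x}\le\Lambda\opnorm{ARx}$ for all $x$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BBGMSW26}
L.~Beretta, S.~Bombari, M.~Glasgow, R.~A. Meyer, K.~Shin, and D.~P. Woodruff.
Optimal injectivity of the SparseStack. arXiv:2611.12867, 2026.

\bibitem{BvH24}
T.~Brailovskaya and R.~van Handel.
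Universality and sharp matrix concentration inequalities. \emph{Geometric and Functional Analysis}, 34, 2024.

\bibitem{BK90}
A.~Z. Broder and A.~R. Karlin.
Multilevel adaptive hashing. In \emph{SODA}, 1990.

\bibitem{CCF02}
M.~Charikar, K.~Chen, and M.~Farach-Colton.
Finding frequent items in data streams. In \emph{ICALP}, 2002.

\bibitem{CDD26}
S.~Chenakkod, M.~Derezi\'nski, and X.~Dong.
Optimal subspace embeddings: Resolving Nelson--Nguyen conjecture up to sub-polylogarithmic factors. In \emph{SODA}, 2026. arXiv:2508.14234.

\bibitem{CDDR24}
S.~Chenakkod, M.~Derezi\'nski, X.~Dong, and M.~Rudelson.
Optimal embedding dimension for sparse subspace embeddings. In \emph{STOC}, 2024. arXiv:2311.10680.

\bibitem{CCKW22}
N.~Chepurko, K.~L. Clarkson, P.~Kacham, and D.~P. Woodruff.
Near-optimal algorithms for linear algebra in the current matrix multiplication time. In \emph{SODA}, 2022. arXiv:2107.08090.

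\bibitem{CN22}
Y.~Cherapanamjeri and J.~Nelson.
Uniform approximations for randomized Hadamard transforms with applications. In \emph{STOC}, 2022.

\bibitem{CSWZ23}
Y.~Cherapanamjeri, S.~Silwal, D.~P. Woodruff, and S.~Zhou.
Optimal algorithms for linear algebra in the current matrix multiplication time. In \emph{SODA}, 2023. arXiv:2211.09964.

\bibitem{CW13}
K.~L. Clarkson and D.~P. Woodruff.
Low rank approximation and regression in input sparsity time. In \emph{STOC}, 2013.

\bibitem{Cohen16}
M.~B. Cohen.
Nearly tight oblivious subspace embeddings by trace inequalities. In \emph{SODA}, 2016.

\bibitem{DDH07}
J.~Demmel, I.~Dumitriu, and O.~Holtz.
Fast linear algebra is stable. \emph{Numerische Mathematik}, 108, 2007.

\bibitem{Heidary26}
D.~Heidary.
SparseStack is an optimal oblivious subspace embedding. arXiv:2609.02978, 2026.

\bibitem{Indyk07}
P.~Indyk.
Uncertainty principles, extractors, and explicit embeddings of $\ell_2$ into $\ell_1$. In \emph{STOC}, 2007.

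\bibitem{KN14}
D.~M. Kane and J.~Nelson.
Sparser Johnson--Lindenstrauss transforms. \emph{Journal of the ACM}, 61(1), 2014.

\bibitem{MM13}
X.~Meng and M.~W. Mahoney.
Low-distortion subspace embeddings in input-sparsity time and applications to robust linear regression. In \emph{STOC}, 2013.

\bibitem{NN13}
J.~Nelson and H.~L. Nguyen.
OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings. In \emph{FOCS}, 2013.

\bibitem{Tikhomirov26}
K.~Tikhomirov.
Level-set entropy and sparse randomized embeddings. arXiv:2607.23017, 2026.

\bibitem{Tropp12}
J.~A. Tropp.
User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics}, 12(4):389--434, 2012.

\bibitem{Tropp25}
J.~A. Tropp.
Comparison theorems for the minimum eigenvalue of a random positive-semidefinite matrix. arXiv:2501.16578, 2025.

\bibitem{Tropp26}
J.~A. Tropp.
Comparison theorems for the extreme eigenvalues of a random symmetric matrix. arXiv:2603.04365, 2026.

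\end{thebibliography}
\end{document}
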